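# Complete Vortex–Antivortex Annihilation in Finite Time at a Mirror Impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neto, Campos and Mohammadi recently found BPS vortex–antivortex pairs in an Abelian-Higgs model with a mirror impurity. They concluded that a pair annihilates only asymptotically and that the second-order dynamics is overdetermined. We show that, once Gauss's law is imposed, their reduced motion reaches the vacuum in finite time. We then prove annihilation in the full field theory, using their Lagrangian with the bounded impurity $\sigma=\operatorname{sgn}x$. The moduli space is infinite dimensional. For any number of pairs, at any positions, we construct a geodesic that ends exactly at the vacuum, and we show that slow solutions of the field equations follow it. A single pair at separation $2d$, approaching with speed $v$, is within $O(v)$ of the vacuum at a time $(d+O(1))/v$. Its initial velocity is rigid head-on motion up to a relative correction $O(d^{-1/2})$.

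## I. Introduction

A vortex and an antivortex together carry no topological charge, so they can disappear into the vacuum. In the Abelian-Higgs model [1] they attract, and their collisions are studied mainly by simulation [2]. Much more is known about critically coupled vortices of one sign. These solve the Bogomol'nyi–Prasad–Sommerfield (BPS) equations [3,4], and their slow motion is geodesic on the moduli space of solutions [5,6]. Stuart proved this for two vortices [7], and extensions appear in refs. [8,9].

Impurities can bring annihilation into the BPS sector. In one dimension, a suitable impurity removes the force between a kink and an antikink, which then annihilate along a geodesic [10,11]. Vortices and antivortices also coexist in gauged sigma models, but there the moduli space of a pair does not contain the vacuum [12].

Neto, Campos and Mohammadi [13] carried the kink construction over to vortices. Their mirror impurity $\coth x$ produces a symmetric vortex–antivortex (v-av) pair, and they studied its motion along a one-parameter family of BPS solutions. They found that the vacuum is reached only after infinite time. They also argued that the second-order equations are overdetermined at the mirror, and that non-divergent impurities support no pairs. Whether the field theory itself has a BPS annihilation process was left open.

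In this paper we prove that it does, for the sharp mirror $\operatorname{sgn}x$. This bounded impurity has the same BPS solutions as $\coth x$, up to a change of coordinate. For $\coth x$ itself we prove less: we correct the reduced metric and show that the annihilation time is finite.

The adiabatic theorems [7–9] do not apply here, because the mirror carries infinitely many zero modes. This also separates the problem from vortices with a Dirichlet or Neumann condition on $|\phi|$ [14,15], whose moduli spaces are finite dimensional. We borrow from fluid mechanics the ideas of treating the geodesic equation as an ordinary differential equation in a Banach space [16], and the potential as a strong constraining force [17]. The main new step is a comparison with translated paths, which prevents kinetic energy from concentrating on the mirror.

Section II recalls the BPS-impurity equations, and section III describes the sharp mirror and its moduli space. Section IV gives the field equations and states the main theorem. Section V contains the proofs, and section VI discusses their scope.

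## II. BPS-impurity equations

Let $D_\mu=\partial_\mu-iA_\mu$, $\partial_\pm=\partial_1\pm i\partial_2$ and $D_\pm=D_1\pm iD_2$. We identify the spatial gauge field with $A=A_1+iA_2$, so that $\partial_-A=\operatorname{div}A+iB$. For one impurity $\sigma(x)$, the equations of ref. [13] are

$$
\beta\equiv\sigma D_1\phi+iD_2\phi=0,\qquad b\equiv\sigma B+\tfrac12(|\phi|^2-1)=0. \tag{2.1}
$$

For $\sigma=1$ we use the following results of ref. [4]. Any $N$ points of the plane are the zeros of a smooth finite-energy solution, unique up to gauge and radially symmetric if $N=1$. It has $|\phi|\le1$. The quantities $1-|\phi|^2$, $B$ and $|D_j\phi|$ are $O(e^{-\kappa r})$ for every $\kappa<1$. The energy density

$$
e=\tfrac12\Big(|D_j\phi|^2+B^2+\tfrac14(|\phi|^2-1)^2\Big) \tag{2.2}
$$

integrates to $\pi N$.

On any solution with $\sigma=1$,

$$
e=|\mathbf n|^2,\qquad \mathbf n\equiv(D_1\phi,\ iB). \tag{2.3}
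$$

The pair $\mathbf n$ is the covariant velocity of a rigid translation toward negative $x$ at unit speed. We write $e_0$ for the energy density of one vortex at the origin, and define

$$
c_0=\pi^{-1/2}\int_0^\infty\Big(\int_{x>s}e_0\,d^2x\Big)^{1/2}ds<\infty .
$$

## III. Mirror impurities

### A. The sharp mirror

The substitution $x\mapsto\operatorname{sgn}(x)\ln\cosh x$ turns eqs. (2.1) with $\sigma=\coth x$ into the same equations with $\sigma=\operatorname{sgn}x$. We take $\sigma=\operatorname{sgn}x$ throughout, except in section V A.

We consider mirror-symmetric fields, with $\phi,A_0,A_2$ even in $x$ and $A_1$ odd. Then $\beta$ and $b$ are even, and it suffices to work on the half-plane $\mathbb H=\{x>0\}$, where $\sigma=1$. A vortex at $(x,y)\in\mathbb H$ has an antivortex as its image at $(-x,y)$.

Let $\Psi=(\varphi,\mathcal A)$ be the restriction to $\mathbb H$ of an $N$-vortex solution with its zeros in $\mathbb H$. Its symmetric extension consists of $N$ v-av pairs. For $N=1$ it is the pair of ref. [13].

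The complement of a large half-disc in $\mathbb H$ is simply connected, so we may choose a gauge in which $\varphi>0$ there. A further transformation with parameter $\int_x^\infty\mathcal A_1\,dx'$ sets $\mathcal A_1=0$. In this gauge $\partial_x\Psi=\mathbf n$. Moreover $\Psi-\Phi_*$ decays exponentially with its derivatives, where $\Phi_*=(1,0)$ is the vacuum.

### B. The moduli space

Write $\Phi=(\phi,A)$ and $\mathcal B(\Phi)=(\beta,b)$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the real $L^2(\mathbb H)$ product and norm. For $U=(\psi,a)$ we have exactly

$$
\mathcal B(\Phi+U)=\mathcal B(\Phi)+\mathcal D_\Phi U+\tfrac12q(U,U),
$$

where

$$
\begin{aligned}
\mathcal D_\Phi U&=\big(D_+\psi-ia\phi,\ \operatorname{curl}a+\operatorname{Re}\bar\phi\psi\big),\\
q(U,U')&=\big(-i(a\psi'+a'\psi),\ \operatorname{Re}\bar\psi\psi'\big).
\end{aligned} \tag{3.1}
$$

On pairs $\Lambda=(\lambda,\mu)$ that vanish on the mirror, with $\lambda$ complex and $\mu$ real, the adjoint is

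$$
\mathcal D_\Phi^*\Lambda=\big(-D_-\lambda+\mu\phi,\ i\bar\phi\lambda-i\partial_+\mu\big). \tag{3.2}
$$

We use the Sobolev spaces $X^k=H^k(\mathbb H)\cap W^{k,3}(\mathbb H)$, so that $X^0=L^2\cap L^3$. A subscript $D$ indicates vanishing on the mirror. The Sobolev inequalities give

$$
\begin{gathered}
X^1\subset L^\infty,\qquad H^1\subset X^0\cap L^6,\qquad X^0\cdot X^0\subset L^{3/2}\subset X^{-1},\\
X^1\cdot X^k\subset X^k\quad(k=0,1),\qquad X^1\cdot H^1\subset H^1.
\end{gathered} \tag{3.3}
$$

For $k=0,1$, let $\mathcal M^k$ be the set of $\Phi\in\Phi_*+X^k$ with $\mathcal B(\Phi)=0$. The moduli space is its quotient by gauge transformations.

**Lemma 1.** *On an open neighbourhood $\mathcal O^k$ of $\mathcal M^k$ in $\Phi_*+X^k$, the operator $L_\Phi=\mathcal D_\Phi\mathcal D_\Phi^*$ is an isomorphism $X_D^{k+1}\to X^{k-1}$ and $H_D^{k+1}\to H^{k-1}$. Hence*

$$
R_\Phi=\mathcal D_\Phi^*L_\Phi^{-1}:\quad X^{k-1}\to X^k,\qquad H^{k-1}\to H^k,
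$$

*is a right inverse of $\mathcal D_\Phi$ that depends smoothly on $\Phi$.*

*Proof.* Direct calculation gives the familiar identity (cf. ref. [18])

$$
L_\Phi\Lambda=\big(-D_jD_j\lambda+(B+|\phi|^2)\lambda+\mu\beta,\ \ -\Delta\mu+|\phi|^2\mu+\operatorname{Re}\bar\beta\lambda\big).
$$

It extends to $\Phi\in\Phi_*+X^0$ by approximation. On $\mathcal M^0$ it becomes

$$
L_\Phi=\operatorname{diag}\Big(-D_jD_j+\tfrac12(1+|\phi|^2),\ \ -\Delta+|\phi|^2\Big), \tag{3.4}
$$

which is injective on $H^1_D$.

At the vacuum, $L_{\Phi_*}=1-\Delta$ is an isomorphism between the stated spaces. By eq. (3.3), $L_\Phi$ is a continuous polynomial in $\Phi-\Phi_*\in X^k$. The difference $L_\Phi-L_{\Phi_*}$ has first order. It is compact when $\Phi-\Phi_*$ is smooth with bounded support, and hence always, by density. Thus $L_\Phi$ is Fredholm of index zero, and so invertible on $\mathcal M^k$. Invertibility is an open condition, and inversion is smooth. ∎

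It follows that $\mathcal M^k$ is a Banach manifold with tangent spaces $\ker\mathcal D_\Phi$. At the vacuum, every real decaying solution of $\Delta h=h$ on $\mathbb H$ gives a tangent vector $(h,-i\partial_+h)$ that is not pure gauge. The moduli space is therefore infinite dimensional, and the family used in ref. [13] is one curve in it.

Near the mirror we need an estimate that is uniform in $\Phi$. Put $\varrho=\min(x,1)$.

**Lemma 2.** *Let $\Phi\in\mathcal M^0$ and $U\in X^0$, with $\mathcal D_\Phi U=0$ and $\operatorname{div}a=\operatorname{Im}\bar\phi\psi$ in $\mathbb H$. Let $Q_p$ be the disc of radius $\varrho(p)/2$ about $p$. Then*

$$
|U(p)|\le C\varrho(p)^{-1}\|U\|_{L^2(Q_p)}, \tag{3.5}
$$

*with a universal constant $C$.*

*Proof.* Locally, a $W^{1,3}$ gauge transformation brings $A$ to Coulomb gauge. There the BPS equations are elliptic and $\Phi$ is smooth. They imply $\Delta|\phi|^2\ge|\phi|^2(|\phi|^2-1)$, so the Keller–Osserman interior bound [19] gives $|\phi|\le C/\varrho$. Hence $|B|\le C/\varrho^2$, and $|A|\le C/\varrho$ in the radial gauge on $Q_p$.

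The hypotheses on $U$ read

$$
D_+\psi=ia\phi,\qquad \partial_-a=-i\bar\phi\psi. \tag{3.6}
$$

After rescaling $Q_p$ to unit size, this is a Cauchy–Riemann system with universally bounded coefficients. Its interior estimate is eq. (3.5). ∎

## IV. Lagrangian formalism

The Lagrangian of ref. [13] is

$$
\mathcal L=\frac12\int d^2x\,\big(|D_0\phi|^2+E_jE_j-|\beta|^2-b^2-B\big). \tag{4.1}
$$

The last term does not affect the equations of motion. For symmetric fields only symmetric variations contribute, so we may vary on $\mathbb H$. Integration by parts leaves the boundary term $\int(\operatorname{Re}\bar\beta\,\delta\phi+b\,\delta A_2)\,dy$. In the temporal gauge the field equations are therefore

$$
\partial_t^2\Phi=-\mathcal D_\Phi^*\mathcal B(\Phi),\qquad \mathcal B(\Phi)\big|_{x=0}=0. \tag{4.2}
$$

Inside $\mathbb H$ these are the ordinary critically coupled Abelian-Higgs equations. The impurity enters only through the natural boundary condition. The conditions regarded as overdetermining in ref. [13] have the same content for $\coth x$: they say that $\beta$ and $b$ vanish on the mirror.

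Let $G_\Phi\chi=(i\chi\phi,\partial_+\chi)$ be an infinitesimal gauge transformation. Gauss's law for the velocity $U$ is

$$
\langle U,G_\Phi\chi\rangle=0\quad\text{for all real }\chi\in C_c^\infty(\overline{\mathbb H}). \tag{4.3}
$$

This is the weak form of $\operatorname{div}a=\operatorname{Im}\bar\phi\psi$ with $a_1|_{x=0}=0$. It is preserved by eq. (4.2), because $\mathcal D_\Phi G_\Phi\chi=(i\chi\beta,0)$ is pointwise orthogonal to $\mathcal B(\Phi)$.

We call a solution of eqs. (4.2)–(4.3) *regular* if, as a function of time,

$$
\Phi-\Phi_*\in C^1(X^1),\qquad \mathcal B(\Phi)\in\mathcal Z\equiv C^0(H^2_D)\cap C^1(H^1_D)\cap C^2(L^2).
$$

Its symmetric extension is a weak solution on the whole plane.

A *geodesic* is a curve $\Gamma(\tau)$ in $\mathcal M^1$ that obeys Gauss's law and

$$
\ddot\Gamma=-R_\Gamma\,q(\dot\Gamma,\dot\Gamma). \tag{4.4}
$$

By Lemma 1 this is a smooth ordinary differential equation in both $X^0$ and $X^1$. The acceleration is orthogonal to $\ker\mathcal D_\Gamma$, so the speed $\|\dot\Gamma\|$ is constant.

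**Theorem.** *Let $\Psi$ be any of the $N$-pair configurations of section III A.*

*(a) There is a geodesic $\Gamma:[0,T]\to\mathcal M^1$, of speed $\sqrt{\pi N}$, with $\Gamma(0)$ gauge equivalent to $\Psi$ and $\Gamma(T)=\Phi_*$.*

*(b) For one pair at $(\pm d,0)$, with $\mathbf n$ evaluated at $\Gamma(0)$, this geodesic satisfies*

$$
d\le T\le d+c_0,\qquad \|\dot\Gamma(0)-\mathbf n\|^2\le\frac{2\pi c_0}{d}. \tag{4.5}
$$

*(c) For any geodesic $\Gamma$ on $[0,T]$ there are $v_0,C>0$ with the following property. If $0<v<v_0$, the data $\Phi(0)=\Gamma(0)$ and $\partial_t\Phi(0)=v\dot\Gamma(0)$ determine a unique regular solution on $0\le t\le T/v$, and*

$$
\|\Phi(t)-\Gamma(vt)\|_{X^1}+\|v^{-1}\partial_t\Phi(t)-\dot\Gamma(vt)\|_{X^1}\le Cv,\qquad \|\mathcal B(\Phi(t))\|_{H^2}\le Cv^2. \tag{4.6}
$$

*In particular, for the geodesic of part (a), at time $T/v$ we have $|\phi-1|+|A|+|B|\le Cv$ on the whole plane.*

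With this normalization, the kinetic energy is that of $2N$ solitons of mass $\pi$ moving at speed $v$.

## V. The geodesic approximation

### A. The coth mirror

The family of ref. [13] is the pull-back of a vortex at the origin of the $(u,y)$ plane, with $u=\ln\cosh x-\ln\alpha$. The vacuum corresponds to $\alpha\to0$.

The metric given there is computed with $A_0=0$, without imposing Gauss's law. Its integrand contains the term $\alpha^{-2}|\phi|^2y^2/(u^2+y^2)^2$, whose integral diverges logarithmically for every $\alpha$. The physical metric $M(\alpha)$ is obtained by solving Gauss's law, that is, by minimizing the kinetic energy over $A_0$.

Any trial $A_0$ gives an upper bound on $M$. Choose $A_0=\dot u\,A_u$, where $\dot u=-\dot\alpha/\alpha$. Then

$$
D_0\phi=\dot u\,D_u\phi,\qquad E_1=0,\qquad E_2=\dot u\,(\partial_uA_y-\partial_yA_u).
$$

By eq. (2.3),

$$
M(\alpha)\le\alpha^{-2}\int e_0(u,y)\,dx\,dy .
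$$

For $\alpha\le1$, the radius $r=(u^2+y^2)^{1/2}$ is at least $-\ln\alpha$, and at least $r_0=(\ln^2\cosh x+y^2)^{1/2}$. Thus $e_0\le Ce^{-3r/2}\le C\alpha e^{-r_0/2}$, and

$$
M(\alpha)\le C/\alpha. \tag{5.1}
$$

The kinetic energy $K=\frac12M\dot\alpha^2$ is conserved. The reduced motion therefore reaches the vacuum from $\alpha_0$ in the finite time $(2K)^{-1/2}\int_0^{\alpha_0}\sqrt M\,d\alpha$.

Motion restricted to one curve need not be geodesic in the full moduli space. We now return to the sharp mirror and remove this restriction.

### B. A shortest path to the vacuum

Call a path $\Phi(\tau)$ in $\mathcal M^0$ *admissible* if

- $\Phi-\Phi_*\in H^1([0,1];X^0)$ and $\Phi(0)=\Phi_*$;
- $\Phi(1)=e^{i\chi}\cdot\Psi\equiv(e^{i\chi}\varphi,\mathcal A+\partial_+\chi)$ for a real $\chi$ with $\nabla\chi\in X^0$.

Write $U=\dot\Phi$ and $I=\int_0^1\|U\|^2d\tau$. Let $\ell^2$ be the infimum of $I$ over admissible paths. We show that it is attained.

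*Step 1: an upper bound.* The shift $(S_s\Phi)(x,y)=\Phi(x+s,y)$, with $s\ge0$, preserves $\mathcal M^0$ and fixes the vacuum. By exponential decay, the curve $S_s\Psi$, $0\le s\le\infty$, joins $\Psi$ to $\Phi_*$ and has finite length in $X^0$. Traverse it backwards with $\|U\|+\delta\|U\|_{X^0}$ constant. This path is admissible, and letting $\delta\to0$ gives

$$
\ell\le\int_0^\infty\|\mathbf n\|_{L^2(x>s)}\,ds. \tag{5.2}
$$

*Step 2: Gauss's law in the interior.* Given an admissible path, solve

$$
(-\Delta+|\phi|^2)\chi=\operatorname{div}a-\operatorname{Im}\bar\phi\psi,\qquad \chi(\tau)\in X^1_D.
$$

This is possible by Lemma 1 and eq. (3.4), and $\chi\in L^2([0,1];X^1)$. Apply the gauge transformation with parameter $\int_0^\tau\chi\,d\tau'$. The new path is admissible, and its velocity is $U+G_\Phi\chi$ up to a phase. This is an orthogonal projection of $U$, so $I$ does not increase. The new velocity satisfies the hypotheses of Lemma 2.

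We can thus choose a minimizing sequence $\Phi_n$ to which Lemma 2 applies. Write $I_n=\ell^2+\delta_n$, with $\delta_n\to0$.

*Step 3: no concentration on the mirror.* For $0<s<1$ put

$$
m_n(s)=\int_0^1\|U_n\|^2_{L^2(0<x<s)}\,d\tau .
$$

We build a competing path in two parts. First, run the shifted path $S_s\Phi_n$ during a time $1-s$. This has action $(I_n-m_n(s))/(1-s)$ and ends at a gauge transform of $S_s\Psi$. Second, keep that gauge transformation fixed and translate $S_s\Psi$ back to $\Psi$ during the remaining time $s$. Since $\|\mathbf n\|^2\le\pi N$, this costs at most $\pi Ns$.

The competitor is admissible, so

$$
\ell^2\le\frac{I_n-m_n(s)}{1-s}+\pi Ns,\qquad\text{whence}\qquad m_n(s)\le\delta_n+(\ell^2+\pi N)s. \tag{5.3}
$$

Summing over dyadic strips gives

$$
\int_0^1\|\varrho^{-1/3}U_n\|^2_{L^2(x>s)}\,d\tau\le C(1+s^{-2/3}\delta_n).
$$

For $x>2s$, Lemma 2 gives $|U_n|\le C\varrho^{-2/3}\|\varrho^{-1/3}U_n\|_{L^2(x>s)}$. Multiplying by $|U_n|^2$ and integrating, we get $\|U_n\|_{L^3(x>2s)}\le C\|\varrho^{-1/3}U_n\|_{L^2(x>s)}$. Hence

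$$
\int_0^1\|U_n\|^2_{L^3(x>2s)}\,d\tau\le C(1+s^{-2/3}\delta_n). \tag{5.4}
$$

*Step 4: the limit.* Along a subsequence, $U_n\rightharpoonup U$ in $L^2([0,1]\times\mathbb H)$. Put $\Phi=\Phi_*+\int_0^\tau U\,d\tau'$. Letting first $n\to\infty$ and then $s\to0$ in eq. (5.4) shows that $U\in L^2([0,1];X^0)$.

For each $\tau$ we have $\Phi_n(\tau)\rightharpoonup\Phi(\tau)$ in $L^2$, and Lemma 2 gives $|\Phi_n-\Phi_*|\le C/\varrho$. Therefore $\partial_+\phi_n=iA_n\phi_n$ is locally bounded, and $\phi_n(\tau)$ converges locally uniformly in $\mathbb H$. The products $A_n\phi_n$ and $|\phi_n|^2$ then pass to the limit, so $\mathcal B(\Phi(\tau))=0$.

At the endpoint, $\partial_+\chi_n=A_n(1)-\mathcal A$ is locally bounded. Modulo $2\pi$, a subsequence of the $\chi_n$ converges locally uniformly. Thus $\Phi$ is admissible, and $I(\Phi)=\ell^2$ by lower semicontinuity.

### C. The minimizer is a geodesic

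*Gauss's law.* Vary the minimizer by the gauge transformations $e^{i\epsilon\theta(\tau)\chi}$, with $\theta(0)=0$ and $\chi\in C_c^\infty(\overline{\mathbb H})$. This gives $\int\dot\theta\,\langle U,G_\Phi\chi\rangle\,d\tau=0$. Since $\dot\theta$ is arbitrary, eq. (4.3) holds.

*The geodesic equation.* Take $\zeta\in C_c^\infty((0,1);X^0)$ and set

$$
\Theta=L_\Phi^{-1}\mathcal D_\Phi\zeta,\qquad \eta=\zeta-\mathcal D_\Phi^*\Theta ,
$$

so that $\mathcal D_\Phi\eta=0$. The path $\Phi+\epsilon\eta+R_\Phi F$ lies in $\mathcal M^0$ exactly when

$$
F=-\tfrac12\,q(\epsilon\eta+R_\Phi F,\ \epsilon\eta+R_\Phi F).
$$

For small $\epsilon$, contraction in $H^1_0([0,1];X^{-1})$ gives a solution $F=O(\epsilon^2)$. Minimality therefore implies $\int\langle U,\dot\eta\rangle\,d\tau=0$.

Since $\mathcal D_\Phi U=0$,

$$
\big\langle U,\partial_\tau(\mathcal D_\Phi^*\Theta)\big\rangle=\langle q(U,U),\Theta\rangle=\langle R_\Phi q(U,U),\zeta\rangle .
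$$

This proves eq. (4.4) in $X^0$, first weakly and then classically. We write it as

$$
\ddot\Phi=-\mathcal D_\Phi^*\Lambda,\qquad \Lambda=L_\Phi^{-1}q(U,U)\in X_D^1 .
$$

*Regularity.* It remains to pass from $X^0$ to $X^1$. We use four relations.

(i) $\partial_-a=-i\bar\phi\psi$. By eq. (4.3), this holds on the whole plane after extending $a_1$ oddly and $a_2$ evenly, with the right side reflected accordingly. Also $A=\int_0^\tau a\,d\tau'$.

(ii) By eq. (3.4),

$$
\begin{aligned}
(1-\Delta)\lambda&=-2ia\psi-2iA_j\partial_j\lambda-\big(i\operatorname{div}A+|A|^2+\tfrac12(|\phi|^2-1)\big)\lambda,\\
(1-\Delta)\mu&=|\psi|^2+(1-|\phi|^2)\mu .
\end{aligned}
$$

(iii) $\partial_+(\mu\phi)=\phi\,\partial_+\mu+iA\mu\phi$. Since $\mu$ vanishes on the mirror, this holds on the whole plane after extension by zero.

(iv) $\ddot\phi=D_-\lambda-\mu\phi$, and

$$
\psi(\tau)=\phi(1)-1+\int_0^1d\tau'\int_{\tau'}^{\tau}\ddot\phi\,d\tau'' .
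$$

We apply the Calderón–Zygmund and Sobolev inequalities to these relations twice. Every membership below holds continuously in $\tau$.

In the first pass, $\bar\phi\psi\in L^2+L^{3/2}$. So (i) gives $a,A\in L^6$ and $\operatorname{div}A\in L^2+L^{3/2}$. As $\Lambda$ is bounded, the right sides in (ii) lie in $L^2+L^{3/2}$, whence $\nabla\Lambda\in L^6$. The right side in (iii) is then in $L^2$, so $\mu\phi\in L^6$. Thus $\ddot\phi\in L^6$. Because $|\phi(1)|=|\varphi|\le1$, relation (iv) gives $\psi\in L^6$, and hence $\phi-1\in L^6$.

In the second pass, $\bar\phi\psi\in X^0$, so (i) gives $a,A\in X^1$. The right sides in (ii) and (iii) are now in $X^0$. Therefore $\Lambda\in X^2$, $\mu\phi\in X^1$ and $\ddot\phi\in X^1$. The endpoint gauge function has $\partial_+\chi=A(1)-\mathcal A\in X^1$, so $\phi(1)-1\in X^1$. Finally (iv) gives $\psi\in X^1$.

Hence $\Phi$ is a geodesic in $\mathcal M^1$, of speed $\ell>0$. Setting

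$$
T=\ell/\sqrt{\pi N},\qquad \Gamma(\tau)=\Phi(1-\tau/T),
$$

proves part (a).

### D. Annihilation time and initial velocity

Let $N=1$, with the zero at $(d,0)$. In eq. (5.2) the integrand is at most $\sqrt\pi$ for $s\le d$, and the remaining integral is $\sqrt\pi\,c_0$. So $T\le d+c_0$.

For the other bounds, define along the minimizer the momentum away from the mirror,

$$
P(\tau)=-\langle U,\mathbf n\rangle=-\langle U,\partial_x\Phi\rangle .
$$

The two expressions agree by Gauss's law, since $\partial_x\Phi=\mathbf n+G_\Phi A_1$. Using $\mathcal D_\Phi\partial_x\Phi=0$, we obtain

$$
\dot P=\langle\mathcal D_\Phi^*\Lambda,\partial_x\Phi\rangle-\langle U,\partial_xU\rangle=\frac12\int_{x=0}|U|^2\,dy\ \ge0. \tag{5.5}
$$

Each $\Phi(\tau)$ solves the static Abelian-Higgs equations in $\mathbb H$. Test them against $\min(x,\Xi)\,U\in H^1_D$, where $\Xi>0$ is a cutoff. The result is

$$
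\frac{d}{d\tau}\int_{\mathbb H}\min(x,\Xi)\,e\,d^2x=-\int_{0<x<\Xi}\big(\operatorname{Re}\bar\psi D_1\phi+a_2B\big)\,d^2x .
$$

Integrate over $\tau$ and let $\Xi\to\infty$. Since $P$ is nondecreasing,

$$
P(1)\ge\int_0^1P\,d\tau=\int_{\mathbb H}x\,e(\Psi)\,d^2x\ge\int_{\mathbb R^2}x\,e_0(x-d,y)\,d^2x=\pi d .
$$

Now $\dot\Gamma(0)=-U(1)/T$, so $\langle\dot\Gamma(0),\mathbf n\rangle\ge\pi d/T$. Both vectors have norm at most $\sqrt\pi$. The Cauchy–Schwarz inequality gives $T\ge d$, and

$$
\|\dot\Gamma(0)-\mathbf n\|^2\le2\pi\Big(1-\frac dT\Big)\le\frac{2\pi c_0}{d}.
$$

This proves part (b).

### E. Beyond the geodesic approximation

Use the slow time $\tau=vt$, and put $\mathcal B(\Phi)=v^2\Lambda$. Equation (4.2) becomes $\ddot\Phi=-\mathcal D_\Phi^*\Lambda$. Differentiating $\mathcal B(\Phi)$ twice gives a wave equation for $\Lambda$ with an ordinary Dirichlet condition. In terms of the tangential velocity $W=U-v^2R_\Phi\dot\Lambda$, the equations are

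$$
\dot\Phi=U=W+v^2R_\Phi\dot\Lambda,\qquad \dot W=-R_\Phi q(U,U)-v^2R'_\Phi[U]\dot\Lambda, \tag{5.6}
$$

$$
v^2\ddot\Lambda+L_\Phi\Lambda=q(U,U),\qquad \Lambda|_{x=0}=0. \tag{5.7}
$$

Here $R'_\Phi[U]$ is the derivative of $R_\Phi$ in the direction $U$. The initial data are $\Phi=\Gamma(0)$, $W=\dot\Gamma(0)$ and $\Lambda=\dot\Lambda=0$.

Conversely, eqs. (5.6)–(5.7) give

$$
\ddot\Phi=R_\Phi\big(v^2\ddot\Lambda-q(U,U)\big)=-\mathcal D_\Phi^*\Lambda .
$$

Then $\partial_\tau^2\big(\mathcal B(\Phi)-v^2\Lambda\big)=0$, with zero initial data. So in $\mathcal O^1$ the system is equivalent to eq. (4.2).

*Local existence and uniqueness.* Fix $v$ and a short interval $[0,h]$. Take $\Lambda$ in a ball of $\mathcal Z$, with the prescribed initial data. Since $\dot\Lambda\in C^0(X^0)$, Lemma 1 makes eq. (5.6) an ordinary differential equation in $X^1\times X^1$. Its solution satisfies $U\in C^0(X^1)\cap C^1(H^1)$, with Lipschitz dependence on $\Lambda$.

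By eq. (3.3), $L_\Phi-L_{\Phi_*}$ is bounded from $H^1_D$ to $L^2$. Hence

$$
F=q(U,U)-(L_\Phi-L_{\Phi_*})\Lambda
$$

belongs to $C^1(L^2)$ and is Lipschitz in $\Lambda$. Its initial value does not depend on the choice of $\Lambda$.

Solve $v^2\partial_\tau^2\tilde\Lambda+(1-\Delta)\tilde\Lambda=F$ with the prescribed data and the Dirichlet condition. Linear wave theory [20] gives $\tilde\Lambda\in\mathcal Z$, and for two choices of $\Lambda$,

$$
\|\tilde\Lambda_1-\tilde\Lambda_2\|_{\mathcal Z}\le C_v\int_0^h\|\dot F_1-\dot F_2\|\,d\tau .
$$

For small $h$, the map $\Lambda\mapsto\tilde\Lambda$ is thus a contraction of a sufficiently large ball. The argument applies to any data $(\Phi,W,\Lambda,\dot\Lambda)\in\mathcal O^1\times X^1\times H^2_D\times H^1_D$. The time $h$ depends only on $v$, on the norms of the data, and on the norms of $L_\Phi^{-1}$.

*Estimates uniform in $v$.* The curve $\Gamma$ is compact. Choose $\delta>0$ so that the operators of Lemma 1 and their derivatives are bounded within $X^1$-distance $2\delta$ of it. Consider an interval on which

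$$
\|\Phi-\Gamma\|_{X^1}+\|U-\dot\Gamma\|_{X^1}\le\delta. \tag{5.8}
$$

The constants below depend only on $\Gamma$.

Differentiating eq. (5.7) shows that $\dot\Lambda$ is a finite-energy solution of the same wave equation, with source

$$
J=2q(U,\dot U)-\dot L_\Phi\Lambda .
$$

Because $\dot U=-\mathcal D_\Phi^*\Lambda$, we have $\|J\|\le C\|\Lambda\|_{H^1}$. Define

$$
\mathcal E=v^4\|\ddot\Lambda\|^2+v^2\|\mathcal D_\Phi^*\dot\Lambda\|^2 .
$$

Lemma 1 and eq. (5.7) give

$$
\|\Lambda\|_{H^2}^2+v^2\|\dot\Lambda\|_{H^1}^2\le C(1+\mathcal E).
$$

The energy identity for $\dot\Lambda$ then reads

$$
\dot{\mathcal E}=2\langle J,v^2\ddot\Lambda\rangle+v^2\langle\dot L_\Phi\dot\Lambda,\dot\Lambda\rangle\le C(1+\mathcal E).
$$

Initially $\mathcal E=\|q(\dot\Gamma,\dot\Gamma)\|^2$, which is independent of $v$. Gronwall's inequality yields

$$
\|\Lambda\|_{H^2}+v\|\dot\Lambda\|_{H^1}\le C. \tag{5.9}
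$$

In particular $\|v^2\dot\Lambda\|_{X^0}\le Cv$. So eq. (5.6) is the geodesic equation (4.4) for $(\Phi,W)$, with an error $O(v)$ in $X^1$. A second application of Gronwall's inequality bounds the left side of eq. (5.8) by $Cv$.

For small $v$ this is less than $\delta/2$. Together with eq. (5.9) and local existence, it continues the solution up to $\tau=T$ and proves eq. (4.6). The pointwise statement follows from $X^1,H^2\subset L^\infty$ and $B=b+\frac12(1-|\phi|^2)$. This completes the proof of the theorem. ∎

The process has the expected topological meaning. The Higgs field is continuous and tends to $1$ at infinity. Its winding number along the mirror is initially $\pm N$, and is zero at time $T/v$. So $\phi$ vanishes on the mirror at some intermediate time, when a vortex meets its image.

## VI. Conclusion

The Lagrangian of ref. [13], with a bounded impurity, describes complete v-av annihilation in the full second-order theory. Its mirror-symmetric initial-value problem is uniquely solvable near the BPS sector. Any number of pairs can be sent to the vacuum along a geodesic in finite time. The true solution follows that geodesic, and the energy in the Bogomol'nyi squares stays $O(v^4)$, out of a total of order $v^2$. The kinetic energy ends up in the zero modes of the mirror.

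Three limitations should be noted. First, for the Lagrangian with $\sigma=\coth x$ we have proved finite-time annihilation only in the one-parameter reduction. The change of coordinate in section III identifies the BPS equations of the two mirrors, but not their Lagrangians.

Second, the initial velocity is selected by a variational problem. Nearby velocities, tangent to $\mathcal M^1$ and obeying Gauss's law, also remove all zeros, by continuity of the geodesic flow and part (c). We have not shown that exactly rigid motion does so.

Third, the fields reach the vacuum with nonzero velocity, and we make no claim that they remain near it afterwards. Whether pairs later re-emerge from the mirror is an open question, as is the effect of perturbations that break the mirror symmetry.
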